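\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[total={158mm,215mm}]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the Mittag-Leffler theorem\\ for Helson zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersson proved that every function which is continuous on $\Re(s)\ge1$ and analytic on $\Re(s)>1$ differs by an entire function from the logarithmic derivative of a Helson zeta-function. We give a short proof of this theorem. The unimodular coefficients at the primes between $e^k$ and $e^{k+1}$ are chosen so that $k$ moments vanish exactly, and the continuation to the whole plane then comes from the Taylor series of the exponential function. The classical prime number theorem is the only arithmetic input. Neither Hoheisel's theorem on primes in short intervals nor Arakelyan's approximation theorem is needed.
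\end{abstract}

Let $\chi$ be a completely multiplicative function with $|\chi(n)|=1$ for all $n$. Its Helson zeta-function $\zeta_\chi(s)=\sum_{n\ge1}\chi(n)n^{-s}$ has an Euler product in the half plane $\Re(s)>1$, and hence
\begin{equation}\label{logder}
 \frac{\zeta_\chi'(s)}{\zeta_\chi(s)}=-\sum_{n=2}^\infty\frac{\chi(n)\Lambda(n)}{n^s},\qquad(\Re(s)>1),
\end{equation}
where $\Lambda$ is the von Mangoldt function. Our aim is a simple proof of the following theorem of Andersson \cite[Theorem 1]{And}. We deduce it from Lemmas \ref{laplace} and \ref{moments}, which are proved at the end of the paper.

\begin{thm}\label{main}
Suppose that $f$ is continuous on $\Re(s)\ge1$ and analytic on $\Re(s)>1$. Then for some Helson zeta-function $\zeta_\chi$ and some entire function $g$ we have
\[
 f(s)=\frac{\zeta_\chi'(s)}{\zeta_\chi(s)}+g(s),\qquad(\Re(s)>1).
\]
\end{thm}

\begin{proof}
Lemma \ref{laplace} gives an entire function $g_0$ and a continuous function $q$ with $|q|\le1/2$ such that
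\begin{equation}\label{rep}
 f(1+z)=g_0(z)+\int_0^\infty q(u)e^{-zu}\,du,\qquad(\Re(z)>0).
\end{equation}
For an integer $k\ge0$ and a continuous function $h(t)$ on $[0,1]$ put
\begin{equation}\label{Ldef}
 L_k(h)=\int_0^1q(k+t)h(t)\,dt+\sum_{e^k<n\le e^{k+1}}\frac{\chi(n)\Lambda(n)}{n}\,h(\log n-k).
\end{equation}
Since $\Lambda(n)/n\le(k+1)e^{-k}$ in this sum, we have the trivial bound $|L_k(h)|\le4(k+1)\max|h|$. By \eqref{logder} and \eqref{rep},
\begin{equation}\label{series}
 f(1+z)-\frac{\zeta_\chi'(1+z)}{\zeta_\chi(1+z)}=g_0(z)+\sum_{k=0}^\infty e^{-kz}L_k(e^{-zt}),\qquad(\Re(z)>0),
\end{equation}
and every term on the right is an entire function of $z$.

By Lemma \ref{moments} we can choose $\chi$ so that, for all $k\ge k_0$, the functional $L_k$ vanishes on the polynomials of degree less than $k$. If $|z|\le R$ and $0\le t\le1$, then $e^{-zt}$ differs from the polynomial $\sum_{j<k}(-zt)^j/j!$ by at most $e^RR^k/k!$. Therefore
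\[
 \bigl|e^{-kz}L_k(e^{-zt})\bigr|\le4(k+1)e^R\,\frac{(Re^R)^k}{k!},\qquad(|z|\le R,\ k\ge k_0).
\]
So the series in \eqref{series} converges uniformly on every disc, and its sum is entire.
\end{proof}

The multiplicative form of the theorem, \cite[Theorem 2]{And}, follows by integration.

\begin{thm}\label{mult}
Suppose that $f$ is analytic and zero-free on $\Re(s)>1$ and that $f'/f$ extends continuously to $\Re(s)\ge1$. Then $f=g\zeta_\chi$ on $\Re(s)>1$ for some Helson zeta-function $\zeta_\chi$ and some entire zero-free function $g$.
\end{thm}

\begin{proof}
By Theorem \ref{main} we have $f'/f=\zeta_\chi'/\zeta_\chi+H'$ with $H$ entire. Hence $f=ce^H\zeta_\chi$ for a constant $c\ne0$.
\end{proof}

As in \cite{And}, this allows us to prescribe zeros and poles.

\begin{thm}\label{divisor}
Let $U$ be a domain containing the half plane $\Re(s)>1$, and let $\ZZ$ be a signed multiset in $U\cap\{s:\Re(s)<1\}$ with no limit point in $U\cup(1+i\R)$. Then some Helson zeta-function continues meromorphically to $U$, and its zeros and poles there are exactly those given by $\ZZ$.
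\end{thm}

\begin{proof}
The complement of the set of limit points of $\ZZ$ is an open set containing $U\cup(1+i\R)$. By the Weierstrass theorem there is a meromorphic function $f$ on this set whose zeros and poles are given by $\ZZ$. Theorem \ref{mult} applies to $f$, and $f/g$ is the required continuation.
\end{proof}

Theorem \ref{divisor} is part of \cite[Theorem 5]{And}. It was preceded by the work of Seip \cite{Seip}, who prescribed zeros in the strip $1/2<\Re(s)<39/40$, and of Bochkov and Romanov \cite{BoRo}, who prescribed zeros and poles in $21/40<\Re(s)<1$. Both papers reach $1/2<\Re(s)<1$ under the Riemann hypothesis. The case $U=\C$, $\ZZ=\emptyset$ gives an entire zero-free Helson zeta-function, a construction of which was first sketched by Nazarov \cite{Naz}.\footnote{We know this sketch only through \cite{And}, where it is also suggested that its ideas could weaken the hypothesis on primes in short intervals.} The results of \cite{And} on essential singularities and maximal domains are obtained there by applying Theorem \ref{main} to particular functions $f$, and we do not repeat them.

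The plan of writing $f$ as an integral transform and then imitating the integral by a sum over primes comes from \cite{Seip,BoRo}. The use of more and more moments to reach the whole plane is taken from \cite{And}. There the moments are matched approximately, on intervals $[x,x+x^\theta]$ with $\theta<1$. This requires Hoheisel's theorem, a perturbed Vandermonde system and a rounding lemma. The rounding errors then have to be carried from each interval to the next, in a double induction over iterated integrals. The main point of our proof is Lemma \ref{exact}, which solves the moment equations \emph{exactly} in unimodular numbers, so that there are no errors to carry. In addition, taking moments in $\log x$ gains the factor $1/k!$ above, which allows long intervals. Lemma \ref{exact} uses the whole unit circle, so our argument does not address the variants where $\chi$ takes finitely many values, as in Bochkov \cite{Boch}.

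It remains to prove three lemmas. The first is a version of \cite[Lemma 1]{And}, which was derived from the theorems of Arakelyan and Paley--Wiener. We obtain it directly by inserting convergence factors in Cauchy's formula. Rational factors are used in a similar way for sums of poles in \cite[Lemma 3]{BoRo}.

\begin{lem}\label{laplace}
Suppose that $F$ is continuous on $\Re(z)\ge0$ and analytic on $\Re(z)>0$. Then there is a continuous function $q$ on $[0,\infty)$ with $|q|\le1/2$ such that
\[
 G(z)=F(z)-\int_0^\infty q(u)e^{-zu}\,du
\]
extends from $\Re(z)>0$ to an entire function.
\end{lem}

\begin{proof}
The function $\phi(z)=\int_1^2e^{-zu}\,du=(e^{-z}-e^{-2z})/z$ is entire, and $\phi(0)=1$. Let $W_n(u)$ be the volume of the set $\{x\in[1,2]^n:x_1+\dots+x_n\le u\}$. Then $W_n$ is continuous, $0\le W_n\le1$, and $W_n(u)=0$ for $u\le n$. By Fubini's theorem,
\begin{equation}\label{kernel}
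 \int_0^\infty W_n(u)e^{-zu}\,du=\frac{\phi(z)^n}{z},\qquad(\Re(z)>0).
\end{equation}
For $j\ge1$ let $E_j=\{\tau\in\R:j-1\le|\tau|<j\}$ and $q_j(u)=\frac1{2\pi}\int_{E_j}F(i\tau)e^{i\tau u}\,d\tau$. By the Riemann--Lebesgue lemma we can take positive integers $n_j$ so large that
\[
 |q_j(u)|\le2^{-j-1}\quad(u\ge n_j),\qquad\text{and}\qquad 2^{-n_j}\int_{E_j}|F(i\tau)|\,d\tau\le2^{-j}.
\]
Then $q=\sum_jq_jW_{n_j}$ converges uniformly and $|q|\le1/2$. By \eqref{kernel} we have $G=F-\sum_jF_j$ on $\Re(z)>0$, where
\[
 F_j(z)=\frac1{2\pi}\int_{E_j}F(i\tau)\frac{\phi(z-i\tau)^{n_j}}{z-i\tau}\,d\tau.
\]

Fix $R>0$ and an integer $N\ge R+4e^{2R}$, and let $\Gamma$ be the right half of the circle $|w|=N$, oriented counterclockwise. For $|z|<R$ and $\Re(z)>0$, Cauchy's formula for $F$ on the half disc bounded by $\Gamma$ and $[-iN,iN]$ gives
\[
 G(z)=\frac1{2\pi i}\int_\Gamma\frac{F(w)}{w-z}\,dw
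 +\sum_{j\le N}\frac1{2\pi}\int_{E_j}F(i\tau)\frac{1-\phi(z-i\tau)^{n_j}}{z-i\tau}\,d\tau
 -\sum_{j>N}F_j(z).
\]
The first term is analytic on the whole disc $|z|<R$, and the second is entire because $\phi(0)=1$. For $|z|<R$ and $|\tau|\ge N$ we have $|z-i\tau|\ge4e^{2R}$, and thus $|\phi(z-i\tau)|\le1/2$. Hence $|F_j(z)|\le2^{-j}$ for $j>N$, and the third term is also analytic on the disc. Since $R$ is arbitrary, $G$ extends to an entire function.
\end{proof}

In the next lemma $\ip xy=\sum_jx_j\overline{y_j}$ and $\|x\|^2=\ip xx$. The dimension count in its proof is familiar from rounding lemmas such as \cite[Lemma 3]{And}. We combine it with the second derivative test, in the spirit of work on non-convex optimization over products of spheres; see for example \cite{BVB}.

\begin{lem}\label{exact}
Let $\xi,v_1,\dots,v_N\in\C^k$ satisfy
\begin{equation}\label{cond}
 |\ip\xi y|+4k\max_j|\ip{v_j}y|\le\sum_j|\ip{v_j}y|,\qquad(y\in\C^k).
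\end{equation}
Then $\xi+\sum_jb_jv_j=0$ for some complex numbers $b_j$ with $|b_j|=1$.
\end{lem}

\begin{proof}
By compactness we can choose unimodular $b_j$ for which $r=\xi+\sum_jb_jv_j$ has least norm. Put $c_j=\ip{b_jv_j}r$. Replacing each $b_j$ by $b_je^{i\varepsilon\theta_j}$, with $\varepsilon$ and $\theta_j$ real, changes $r$ into
\[
 r_\varepsilon=r+i\varepsilon\sum_j\theta_jb_jv_j-\frac{\varepsilon^2}2\sum_j\theta_j^2b_jv_j+O(\varepsilon^3).
\]
The derivative of $\|r_\varepsilon\|^2$ at $\varepsilon=0$ is $-2\sum_j\theta_j\Im(c_j)$. It vanishes for every choice of the $\theta_j$, so all the $c_j$ are real.

At most $2k$ of the $c_j$ are positive. Otherwise, since $\C^k$ has real dimension $2k$, there would be real $\theta_j$, not all zero and supported on the indices with $c_j>0$, such that $\sum_j\theta_jb_jv_j=0$. For small $\varepsilon\neq0$ we would get
\[
 \|r_\varepsilon\|^2=\|r\|^2-\varepsilon^2\sum_j\theta_j^2c_j+O(\varepsilon^3)<\|r\|^2,
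\]
contrary to minimality. Consequently
\[
 \|r\|^2=\ip\xi r+\sum_jc_j\le|\ip\xi r|+4k\max_j|c_j|-\sum_j|c_j|\le0,
\]
where the last step is \eqref{cond} with $y=r$. Thus $r=0$.
\end{proof}

To verify \eqref{cond} for the primes we use two classical facts. One is the prime number theorem \cite[Theorem 6.9]{MV}, in the weak form
\begin{equation}\label{pnt}
 \vartheta(x)=\sum_{p\le x}\log p=x+O\bigl(x(\log x)^{-5}\bigr),\qquad(x\ge2).
\end{equation}
The other is Markov's inequality \cite[Theorem 5.1.8]{BE}: a polynomial\footnote{The inequality for complex $P$ follows by applying the real case to $\Re(e^{i\alpha}P)$ for all real $\alpha$.} $P$ of degree at most $k$ satisfies
\begin{equation}\label{markov}
 \max_{[0,1]}|P'|\le2k^2\max_{[0,1]}|P|.
\end{equation}

\begin{lem}\label{moments}
Let $q$ be continuous on $[0,\infty)$ with $|q|\le1/2$. Then there are an integer $k_0$ and a completely multiplicative unimodular function $\chi$ such that the functionals \eqref{Ldef} satisfy $L_k(P)=0$ whenever $k\ge k_0$ and $P$ is a polynomial of degree less than $k$.
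\end{lem}

\begin{proof}
All implied constants below are absolute. Let $k_0$ be large and put $\chi(p)=1$ for $p\le e^{k_0}$. Suppose that $k\ge k_0$ and that $\chi$ has been defined on the primes up to $e^k$.

If $n=\ell^m\le e^{k+1}$ with $\ell$ prime and $m\ge2$, then $\ell\le e^{(k+1)/2}\le e^k$, so $\chi(n)$ is already known. For each such $\ell$, the powers $n=\ell^m>e^k$ have total weight $\sum\Lambda(n)/n\le2(k+1)e^{-k}$. Hence the higher prime powers in \eqref{Ldef} have total weight $O(ke^{-k/2})$.

From now on $p$ runs over the primes in $(e^k,e^{k+1}]$. Put
\[
 t_p=\log p-k,\qquad w_p=\frac{\log p}p,\qquad v_p=w_p\,(1,t_p,\dots,t_p^{k-1})\in\C^k.
\]
Then
\[
 \bigl(L_k(1),L_k(t),\dots,L_k(t^{k-1})\bigr)=\xi+\sum_p\chi(p)v_p,
\]
where the known vector $\xi$ is the contribution of the integral and the higher prime powers. Once we have checked \eqref{cond}, Lemma \ref{exact} supplies unimodular values $\chi(p)$ for which the right side vanishes, and the lemma follows by induction on $k$.

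Given $y=(y_0,\dots,y_{k-1})\in\C^k$, let
\[
 P(t)=\sum_{j<k}\overline{y_j}\,t^j,\qquad M=\max_{[0,1]}|P|,\qquad I=\int_0^1|P(t)|\,dt,
\]
so that $\ip{v_p}y=w_pP(t_p)$. By \eqref{markov}, $|P|$ is Lipschitz on $[0,1]$ with constant $2k^2M$. The region under its graph therefore contains a triangle of height $M$ and base $1/(2k^2)$, which gives $M\le4k^2I$. Since $w_p\le(k+1)e^{-k}$, the left side of \eqref{cond} is at most
\begin{equation}\label{left}
 \tfrac12I+O(ke^{-k/2}M)+4k(k+1)e^{-k}M=\bigl(\tfrac12+O(k^3e^{-k/2})\bigr)I.
\end{equation}
For the right side, partial summation and \eqref{pnt} give
\[
 \Delta(t):=\sum_{t_p\le t}w_p-t=\int_{e^k}^{e^{k+t}}\frac{d(\vartheta(x)-x)}x=O(k^{-5}),\qquad(0\le t\le1).
\]
Integrating by parts, and using that $|P|$ has total variation at most $2k^2M$, we get
\begin{equation}\label{right}
 \sum_pw_p|P(t_p)|=I+\int_0^1|P(t)|\,d\Delta(t)=I+O(k^{-3}M)=\bigl(1+O(k^{-1})\bigr)I.
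\end{equation}
Comparing \eqref{left} and \eqref{right}, we see that \eqref{cond} holds for all $y$ and all $k\ge k_0$, provided that $k_0$ is a large enough absolute constant.
\end{proof}

\begin{thebibliography}{9}

\bibitem{And} J. Andersson, \emph{Mittag-Leffler type theorems for Helson zeta-functions}, arXiv:2408.15713 (2024).

\bibitem{Boch} I. Bochkov, \emph{Helson zeta functions for characters with finitely many values}, arXiv:2207.08659 (2022).

\bibitem{BoRo} I. Bochkov and R. Romanov, \emph{On zeroes and poles of Helson zeta functions}, arXiv:2106.15949 (2021).

\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities}, Graduate Texts in Mathematics 161, Springer, 1995.

\bibitem{BVB} N. Boumal, V. Voroninski and A. S. Bandeira, \emph{The non-convex Burer--Monteiro approach works on smooth semidefinite programs}, Advances in Neural Information Processing Systems 29 (2016); arXiv:1606.04970.

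\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{Naz} F. Nazarov (fedja), answer on MathOverflow (2010), as cited in \cite{And}.

\bibitem{Seip} K. Seip, \emph{Universality and distribution of zeros and poles of some zeta functions}, J. Anal. Math. \textbf{141} (2020), 331--381.

\end{thebibliography}

\end{document}
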